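\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\etabar}{\overline{\eta}}

\title{Mod $pq$ characters and the reciprocity law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Khare and Kiming for a mod $p$ and a mod $q$ Galois character to come, up to unramified twists, from one Hecke character. The proof shows that their condition on global units can be replaced by a condition on the $\infty$-type alone.
\end{abstract}

\maketitle

\section{Introduction.}

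A Hecke character of a number field can be reduced modulo every prime, and each reduction is a character of the absolute Galois group. Any one mod $p$ character is obtained in this way, but two characters $\rho,\rho'$ in different characteristics need not have a common source. Khare and Kiming determined when they do, up to unramified twists and for a prescribed $\infty$-type (\cite{KK}, Theorem 1). Their criterion consists of a congruence at each prime above the two characteristics, together with an identity on totally positive units.

The proof in \cite{KK} is the only one we know of. It determines the restriction of an unknown lift to every local unit group, by means of a lemma on simultaneous Artin lifts and a bound on conductors (Lemmas 2 and 6 there). It then passes between local and global characters with a third lemma (Lemma 1 there). That lemma in turn uses the connected component of the idele class group and the existence theorem for Hecke characters of given $\infty$-type.

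In this paper we show that the local components of the unknown lift need not be determined. Each congruence can be read off from a single root of unity. The identity on units then follows from the reciprocity law for $\rho$ and $\rho'$: the quotient of its two sides is a root of unity which is $1$ in both characteristics. The resulting proof (Section 2) uses only the definitions, the class field theory needed to state them, and one elementary fact about roots of unity. It also shows that the units impose no condition on $\rho$ and $\rho'$ beyond the congruences. In Section 3, which is not needed for the criterion, we decide when the unramified twists can be removed.

Several ingredients are not new. The character $\eta$ below, and the plan of extending it to prove sufficiency, come from \cite{KK}, whose Lemma 2 rests on the same fact about roots of unity. We extend $\eta$ by the classical method of constructing Hecke characters (cf. \cite{weil}, and \cite{R}, section 3.1). Turning a congruence on units into an equality is also a familiar step for a single large prime (see for instance \cite{A}); here the second prime replaces the size estimate.

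\subsection{Notation.}
Let $p\neq q$ be prime numbers and $K$ a number field. We write:
$$\begin{array}{lll}
G_K & : & \mbox{the absolute Galois group of } K\\
\Sigma & : & \mbox{the embeddings of $K$ into } \overline\Q\\
J & : & \mbox{the idele group of } K\\
U_\lambda,\ \F_\lambda & : & \mbox{the local units and the residue field at a finite prime } \lambda\\
U & : & \mbox{the product of all the } U_\lambda\\
K_\infty^+ & : & \mbox{the identity component of } (K\otimes\R)^\times\\
E^+ & : & \mbox{the totally positive units of } K.
\end{array}$$
The subgroup $V:=K_\infty^+\times U$ of $J$ is open, and $V\cap K^\times=E^+$. An element of $V$ is written $x=x_\infty x_f$ with $x_\infty\in K_\infty^+$ and $x_f\in U$.

Embeddings $\overline\Q\hookrightarrow\C$ and $\overline\Q\hookrightarrow\overline\Q_\ell$ are fixed for $\ell=p,q$, and the residue field of $\overline\Q_\ell$ is identified with $\overline\F_\ell$. This gives a meaning to `mod $\ell$'. The reduction mod $\ell$ of a complex character $\varepsilon$ of finite order is denoted by $\ebar_\ell$. All characters are continuous, the group $\overline\F_\ell^\times$ being discrete.

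By class field theory we regard a character $G_K\to\overline\F_\ell^\times$ as a character of $J$ which is {\it trivial on $K^\times$ and on $K_\infty^+$}. Restriction to inertia at $\lambda$ becomes restriction to $U_\lambda$. As in the proof in \cite{KK}, ramification refers to the finite primes, so that `unramified' means trivial on $U$.

For $\lambda\mid\ell$ we fix an embedding $\F_\lambda\hookrightarrow\overline\F_\ell$. The fundamental character of tame inertia at $\lambda$ is then the character
$$\theta_\lambda(x)=(x\bmod\lambda)^{-1}$$
of $U_\lambda$ (\cite{S1}, section 1.5). Its Teichm\"uller lift $\tilde\theta_\lambda\colon U_\lambda\to\overline\Q^\times$ has order $\#\F_\lambda-1$. Let $\Sigma(\lambda)$ be the set of those $\sigma\in\Sigma$ which extend continuously to $\sigma_\lambda\colon K_\lambda\to\overline\Q_\ell$. These sets partition $\Sigma$ as $\lambda$ runs over the primes above $\ell$. The map induced by $\sigma_\lambda$ on $\F_\lambda$ is a power of Frobenius; we write it as $y\mapsto y^{\ell^{\kappa(\lambda,\sigma)}}$ with $0\le\kappa(\lambda,\sigma)<[\F_\lambda:\F_\ell]$.

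\section{Simultaneous lifts of mod $p$ and mod $q$ characters.}

\subsection{Hecke characters and their reductions.}
We recall the definitions, with the signs of \cite{KK}. Fix $n=\sum_\sigma n_\sigma\cdot\sigma\in\Z[\Sigma]$. For $\alpha\in K^\times$ put $\alpha^n:=\prod_\sigma\sigma(\alpha)^{n_\sigma}$. For $x\in J$ put
$$x_\infty^n:=\prod_{\sigma\in\Sigma}\sigma(x_\infty)^{n_\sigma}\in\C^\times,\qquad
x_\ell^n:=\prod_{\lambda\mid\ell}\ \prod_{\sigma\in\Sigma(\lambda)}\sigma_\lambda(x_\lambda)^{n_\sigma}\in\overline\Q_\ell^\times ,$$
where in the first product $\sigma$ is extended to $K\otimes\R$. Both products equal $\alpha^n$ when $x=\alpha\in K^\times$.

A {\it Hecke character of $\infty$-type $n$} is a character $\chi\colon J\to\C^\times$ which is trivial on $K^\times$ and equal to $x_\infty^n$ on $K_\infty^+$. It has finite order on the profinite group $U$. The numbers $\chi(x)x_\infty^{-n}$ are algebraic, and the $\ell$-adic Galois character of $\chi$ is given by
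$$\chi_\ell(x):=\bigl(\chi(x)x_\infty^{-n}\bigr)\cdot x_\ell^n$$
(\cite{weil}; \cite{S}, Chapter II). Its values are units, and $\chibar_\ell$ denotes its reduction. Putting $\nu_\ell(x):=(x_\ell^n\bmod\ell)$ for $x\in U$, we therefore have
\begin{equation}\tag{R}
\chibar_\ell(x)=(\chi(x)\bmod\ell)\cdot\nu_\ell(x)\qquad\mbox{for } x\in U.
\end{equation}

\subsection{A preliminary lemma.}

\begin{lemma}\label{roots}
A root of unity is $1$ mod $\ell$ if and only if its order is a power of $\ell$. In particular, a root of unity which is $1$ both mod $p$ and mod $q$ equals $1$.
\end{lemma}
\begin{proof}
Write it as a product of a root of $\ell$-power order and a root of order $m$ prime to $\ell$. The first factor reduces to $1$, as $\overline\F_\ell^\times$ has no $\ell$-torsion. The second does so only if it is $1$, as $X^m-1$ is separable mod $\ell$.
\end{proof}

\subsection{The criterion.}
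Let $\rho\colon G_K\to\overline\F_p^\times$ and $\rho'\colon G_K\to\overline\F_q^\times$ be characters unramified outside $pq$. We attach to them the same data as in \cite{KK}, section 2.4.

Let the $v_i$ be the primes above $p$ and the $v'_j$ those above $q$. Let $A_i$ be the prime-to-$q$ part of $\#\F_{v_i}-1$, and $B_j$ the prime-to-$p$ part of $\#\F_{v'_j}-1$. All the $A_i$ and $B_j$ are prime to $pq$. For $\lambda\mid\ell$ the group $U_\lambda$ is the product of a pro-$\ell$ group and a group of roots of unity which $\theta_\lambda$ maps isomorphically onto $\F_\lambda^\times$. So we can write
$$\begin{array}{lll}
\rho=\theta_{v_i}^{k_i}, & \quad\rho'=(\tilde\theta_{v_i}^{a_i}\psi'_i\bmod q) & \quad\mbox{on } U_{v_i},\\[4pt]
\rho'=\theta_{v'_j}^{k'_j}, & \quad\rho=(\tilde\theta_{v'_j}^{b_j}\psi_j\bmod p) & \quad\mbox{on } U_{v'_j},
\end{array}$$
with integers $k_i,a_i,k'_j,b_j$, and complex characters $\psi'_i$ of $p$-power order and $\psi_j$ of $q$-power order. Put
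$$\xi_i:=-\sum_{\sigma\in\Sigma(v_i)}n_\sigma\, p^{\kappa(v_i,\sigma)},\qquad
\xi'_j:=-\sum_{\sigma\in\Sigma(v'_j)}n_\sigma\, q^{\kappa(v'_j,\sigma)},$$
so that $\nu_p=\prod_i\theta_{v_i}^{\xi_i}$ and $\nu_q=\prod_j\theta_{v'_j}^{\xi'_j}$ as characters of $U$. Finally, let $\eta$ be the following character of $U$, which has finite order:
$$\eta:=\prod_i\bigl(\tilde\theta_{v_i}^{k_i-\xi_i}\psi'_i\bigr)\cdot\prod_j\bigl(\tilde\theta_{v'_j}^{k'_j-\xi'_j}\psi_j\bigr).$$

We consider four conditions:
\begin{itemize}
\item[$(1)$] $k_i-a_i\equiv\xi_i \bmod A_i$ for all $i$;
\item[$(1')$] $k'_j-b_j\equiv\xi'_j \bmod B_j$ for all $j$;
\item[$(2)$] $\eta(u_f)=u^{-n}$ for all $u\in E^+$;
\item[$(2')$] $u^n$ is a root of unity for all $u\in E^+$.
\end{itemize}
The first three are those of Khare and Kiming, and their theorem is the equivalence of (a) and (b) below.

\begin{theorem}\label{main}
For $\rho$, $\rho'$ and $n$ as above, the following are equivalent.
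\begin{itemize}
\item[(a)] There are a Hecke character $\chi$ of $\infty$-type $n$ and unramified characters $\phi\colon G_K\to\overline\F_p^\times$, $\phi'\colon G_K\to\overline\F_q^\times$ with $\chibar_p=\rho\phi$ and $\chibar_q=\rho'\phi'$.
\item[(b)] Conditions $(1)$, $(1')$ and $(2)$ hold.
\item[(c)] Conditions $(1)$, $(1')$ and $(2')$ hold.
\end{itemize}
\end{theorem}

\begin{proof}
By (R), a Hecke character $\chi$ of $\infty$-type $n$ is as in (a) exactly when $\varepsilon=\chi|_U$ satisfies
\begin{equation}\tag{L}
\ebar_p\,\nu_p=\rho|_U,\qquad \ebar_q\,\nu_q=\rho'|_U .
\end{equation}
Observe that {\it if $(1)$ and $(1')$ hold, then $\varepsilon=\eta$ satisfies} (L). Indeed, $\psi'_i$ has $p$-power order and $\tilde\theta_{v_i}^{A_i}$ has $q$-power order, so on $U_{v_i}$ we have
$$\etabar_p\,\nu_p=\theta_{v_i}^{k_i-\xi_i}\,\theta_{v_i}^{\xi_i}=\rho,\qquad
\etabar_q\,\nu_q=(\tilde\theta_{v_i}^{a_i}\psi'_i\bmod q)=\rho'.$$
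The case of $U_{v'_j}$ is symmetric, and on the other $U_\lambda$ all the characters are trivial.
\medskip

\noindent{\it Proof that} (a) {\it implies} (c): Take $z\in U_{v_i}$ of order $A_i$. Then $\zeta:=\tilde\theta_{v_i}(z)$ has order $A_i$, and $\psi'_i(z)=1$. Evaluating (L) at $z$ gives
$$\chi(z)\equiv\zeta^{k_i-\xi_i}\bmod p,\qquad \chi(z)\equiv\zeta^{a_i}\bmod q.$$
All terms are $A_i$-th roots of unity and $A_i$ is prime to $pq$, so by Lemma \ref{roots} both congruences are equalities. This gives $(1)$, and $(1')$ follows by symmetry. For $u\in E^+$ we have $1=\chi(u)=u^n\chi(u_f)$, which gives $(2')$.
\medskip

\noindent{\it Proof that} (c) {\it implies} (b): Let $u\in E^+$. By the observation, the root of unity $\eta(u_f)u^n$ reduces mod $p$ to
$$\etabar_p(u_f)\,\nu_p(u_f)=\rho(u_f)=\rho(u)\,\rho(u_\infty)^{-1}=1.$$
In the same way it reduces to $1$ mod $q$. By Lemma \ref{roots} it equals $1$, which is $(2)$.
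\medskip

\noindent{\it Proof that} (b) {\it implies} (a): By $(2)$, the character $x\mapsto x_\infty^n\,\eta(x_f)$ of $V$ is trivial on $V\cap K^\times=E^+$. So it extends to $K^\times V$, trivially on $K^\times$. Since $\C^\times$ is divisible, it extends further to a homomorphism $\chi\colon J\to\C^\times$, which is continuous because $V$ is open. This is a Hecke character of $\infty$-type $n$ with $\chi|_U=\eta$, and $\eta$ satisfies (L).
\end{proof}

\begin{rmk}
The argument for $(2')$ applies to any Hecke character of $\infty$-type $n$. So if $n$ occurs as an $\infty$-type at all, the congruences $(1)$ and $(1')$ are by themselves necessary and sufficient for {\rm (a)}.
\end{rmk}

\begin{rmk}
The proof also covers the extension to arbitrary ramification indicated in Remark 4 of \cite{KK}. One adds to {\rm (b)} and {\rm (c)} the condition that, for each $w\nmid pq$, some complex character $\eta_w$ of $U_w$ reduces to both $\rho|_{U_w}$ and $\rho'|_{U_w}$. This is necessary by {\rm (L)}. By Lemma \ref{roots}, $\eta_w$ is unique, and it is trivial where $\rho$ and $\rho'$ are both unramified. After multiplying $\eta$ by the $\eta_w$, the proof goes through as written. Condition $(2')$ does not change.
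\end{rmk}

\noindent{\bf Example:} If $K$ is $\Q$ or imaginary quadratic, then $E^+$ is finite and $(2')$ always holds. Hence $(2)$ is a consequence of $(1)$ and $(1')$. If $K$ is real quadratic with embeddings $\sigma,\tau$, then $E^+$ is generated by a unit $u\neq1$ of norm $1$. Here $u^n=\sigma(u)^{n_\sigma-n_\tau}$, so $(2')$ says that $n_\sigma=n_\tau$.

\section{Exact lifts.}

Khare and Kiming show by an example that $\phi$ and $\phi'$ cannot always be taken trivial. They leave open the characterization of the pairs for which they can (\cite{KK}, Remark 6). For a given $\infty$-type, this comes down to one test for each generator of the narrow class group $H:=J/K^\times V$.

Let $M\subset\overline\F_p^\times\times\overline\F_q^\times$ be the image of the group of all roots of unity. By Lemma \ref{roots}, a pair lies in $M$ exactly when the quotient of its two Teichm\"uller lifts has order dividing a power of $pq$.

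Let $h$ be the order of $H$. Every narrow class contains an ideal prime to $pq$, so $H$ is generated by ideles $x_1,\ldots,x_r$ whose components at infinity and above $pq$ are $1$. Write $x_m^h=\alpha_m y_m$ with $\alpha_m\in K^\times$ and $y_m\in V$, and choose $\beta_m\in\overline\Q$ with $\beta_m^h=\alpha_m^n$. As $\alpha_m$ is prime to $pq$, the number $\beta_m$ has non-zero reductions mod $p$ and mod $q$.

\begin{prop}
Assume that the conditions of Theorem \ref{main} hold. There is a Hecke character $\chi$ of $\infty$-type $n$ with $\chibar_p=\rho$ and $\chibar_q=\rho'$ if and only if
$$\bigl((\beta_m\bmod p)\,\rho(x_m),\ (\beta_m\bmod q)\,\rho'(x_m)\bigr)\in M\qquad\mbox{for } m=1,\ldots,r.$$
\end{prop}
\begin{proof}
Let $\chi,\phi,\phi'$ be any triple as in (a). We have $\chi(x_m)^h=\chi(y_m)=\alpha_m^{-n}\chi((y_m)_f)$, so $\beta_m\chi(x_m)$ is a root of unity. Also $\chibar_\ell(x_m)=(\chi(x_m)\bmod\ell)$ for $\ell=p,q$. Hence the displayed pair, multiplied by $(\phi(x_m),\phi'(x_m))$, lies in $M$. The stated condition thus says that the homomorphism $(\phi,\phi')$ on $H$ takes its values in $M$.

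This is certainly so if $\phi$ and $\phi'$ are trivial. Conversely, suppose that it is so. By Lemma \ref{roots}, reduction maps the roots of unity isomorphically onto $M$. Hence $(\phi,\phi')=(\overline\delta_p,\overline\delta_q)$ for a complex character $\delta$ of $H$, and $\chi\delta^{-1}$ is the required lift.
\end{proof}

\end{document}
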